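# Massive correlators as soft limits of single conformal diagrams

Claude

*Autonomous unpublished manuscript*

**Abstract.** Massless position space Feynman diagrams are known to be soft limits of conformal integrals. For general massive diagrams, the known counterparts involve infinite sums or integrals over scaling dimensions. We show that in $d\ge3$ every convergent scalar diagram, with arbitrary masses and any number of loops, is the soft limit of one conformal diagram in the same dimension. This diagram has only massless lines, and it has $d+3$ extra external points whatever the size of the original graph. The imaginary parts of its scaling dimensions grow in the limit. If an extra point may lie off the spacetime, one point is enough, for every $d\ge2$. We also prove that the first statement fails in $d=2$, fails for real scaling dimensions, and fails with only one extra point.

## 1 Introduction

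A conformal integral depends on its external points only through cross ratios and an elementary prefactor. It is therefore useful to know which Feynman diagrams can be recovered from conformal ones. Prabhu [1] showed that a massless $n$-point diagram with $V$ vertices is obtained from a conformal $(n+V)$-point diagram by sending the extra points to infinity, and called this a position space soft limit. The extra points can be taken to coincide, which gives the $(n+1)$-point completion used in the theory of graphical functions [2, 3].

Masses are harder to accommodate. In [1], a massive diagram is Taylor expanded in the squared masses, giving an infinite sum of conformal diagrams. That expansion is formal. For a single line of non-integer dimension $\Delta$ it sums to a multiple of $|y|^{-\Delta}I_{-\Delta}(m|y|)$, which grows exponentially, while the propagator decays. The momentum space sequel [4] leaves massive lines to future work. Mellin–Barnes methods [5] are exact, but need an integral over the dimension of each massive line. Massive dual conformal symmetry [6, 7] requires every line between two integration vertices to be massless.

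In this article we show that one conformal diagram is enough for arbitrary masses.

**The diagrams.** We work in Euclidean $\mathbb R^d$, $d\ge2$. A line of dimension $0<\Delta<d/2$ and mass $m\ge0$ carries the propagator

$$
g_{\Delta,m}(y)=\int_0^\infty dt\,t^{\Delta-1}e^{-ty^2-m^2/4t}. \tag{1.1}
$$

This equals $\Gamma(\Delta)|y|^{-2\Delta}$ for $m=0$, and $2(m/2|y|)^\Delta K_\Delta(m|y|)$ otherwise. Its Fourier transform is proportional to $(k^2+m^2)^{-\nu}$, where

$$
\nu=d/2-\Delta .
$$

The usual propagator has $\nu=1$.

Consider a graph with $n$ distinct external points $x_i$, $V$ internal vertices $y_v$ and $E$ lines. Each line joins two different vertices, and each internal vertex is connected by a path to an external point. Writing $y_e$ for the difference of the endpoints of the line $e$, the diagram is

$$
\mathcal G(x)=\int\prod_v d^dy_v\prod_e g_{\Delta_e,m_e}(y_e). \tag{1.2}
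$$

We assume only that this integral converges.

A *conformal diagram* $\mathcal C$ is an absolutely convergent integral of the same kind, with distinct external points and lines $|u-u'|^{-2\lambda}$. Each line has at least one internal endpoint. The weights $\lambda$ may be complex, and they sum to $d$ at every internal vertex.

We call $\mathcal G$ a *soft limit* of a conformal diagram if

$$
\mathcal G(x_1,\dots,x_n)=\lim_{j\to\infty}\mathcal S_j\,\mathcal C_j(x_1,\dots,x_n;\text{extra points}) \tag{1.3}
$$

locally uniformly in the $x_i$. Here the graph of $\mathcal C_j$ is fixed, all the extra points go to infinity, and the soft factor $\mathcal S_j$ is independent of $x$. The weights may depend on $j$. This freedom, absent from [1], is what allows a mass to survive the limit.

Our main result is the following.

**Theorem 1.** *For $d\ge3$, every convergent diagram (1.2) is a soft limit of a single conformal diagram in $\mathbb R^d$ with $d+3$ extra points.*

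The conformal diagram and the soft factor are explicit. For the usual propagators, the conformal diagram has $V+3E$ internal vertices.

The proof passes through a second representation. The conformal group of $\mathbb R^d$ also acts on the half space above it. A line $|y-B|^{-2\lambda}=(y^2+R^2)^{-\lambda}$ ending at $B=(0,R)\in\mathbb R^{d+1}$ transforms covariantly under this action [6, 7], so $B$ can serve as an external point of a conformal diagram.

**Theorem 2.** *For $d\ge2$, every convergent diagram (1.2) is the soft limit $R\to\infty$ of a single conformal diagram with $V+E$ internal vertices and the one extra point $B$.*

The main features of Theorem 1 cannot be removed.

**Theorem 3.** *Let $m>0$, and require all extra points to lie in $\mathbb R^d$. Then $g_{\Delta,m}(x_1-x_2)$ is not a soft limit of any conformal diagram in each of the following cases:*

*(a) all weights are real;*

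*(b) there is only one extra point;*

*(c) $d=2$.*

The mechanism can be described informally. Join the ends $y_1,y_2$ of a line to a new vertex $z$, using weights with imaginary parts $\pm\mu$. When $z$ is far away, these imaginary parts produce a plane wave $e^{ik\cdot(y_1-y_2)}$ with $k=2\mu z/z^2$. Thus $z$ acts as a momentum. A line from $z$ to $B$ supplies the factor $(k^2+m^2)^{-\nu}$, with $m=2\mu/R$. In $d\ge3$, the line to $B$ can in turn be generated by lines to ordinary points.

The paper is organized as follows. In §2 we obtain one massive line from a conformal contact diagram. In §3 we treat general diagrams and prove Theorem 2. In §4 we eliminate $B$ and prove Theorem 1. Theorem 3 is proved in §5, and §6 contains a discussion. The appendix collects the convergence estimates. Throughout, $C$ and $K$ denote constants independent of the parameter being sent to its limit.

## 2 Contact contributions

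### 2.1 The three-point contact diagram

For real $\mu$, define

$$
\alpha=\frac{d-\nu}{2},\qquad a=\alpha+i\mu,\qquad \Omega(y)=\frac1{1+y^2/R^2}.
$$

Consider

$$
T(y_1,y_2)=\frac{\mu^{2\Delta}\Gamma(\nu)}{\pi^{d/2}}\int\frac{d^dz\;\Omega(z)^\nu}{|z-y_1|^{2a}\,|z-y_2|^{2\bar a}}. \tag{2.1}
$$

Up to a power of $R$, the factor $\Omega(z)^\nu$ is a line of weight $\nu$ from $z$ to $B$. Since $a+\bar a+\nu=d$, the vertex is conformal. The integral converges absolutely because $\alpha<d/2$.

Set $\Omega_i=\Omega(y_i)$ and

$$
\sigma=\Omega_1\Omega_2\,(y_1-y_2)^2,\qquad \xi=\sigma/R^2\in(0,1].
$$

Then $\sqrt\sigma$ is the chordal distance between $y_1$ and $y_2$ after stereographic projection onto a sphere of radius $R/2$.

Integrals of the type (2.1) are known to be Gauss hypergeometric functions [7]. We derive the form we need by Symanzik's method [8]. Introduce Schwinger parameters $t_1,t_2,t_3$ for the three lines. The Gaussian integral over $z$ gives $\pi^{d/2}(\sum t_i)^{-d/2}e^{-Q(t)/\sum t_i}$, where

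$$
Q(t)=t_1t_2(y_1-y_2)^2+R^2t_3\left(\frac{t_1}{\Omega_1}+\frac{t_2}{\Omega_2}+t_3\right).
$$

The substitution $t_i=t_i'\sum_j t_j'$ has Jacobian $2(\sum t_j')^3$. Because the weights sum to $d$, all powers of $\sum t_j'$ cancel. Rescaling $t_{1,2}'=\Omega_{1,2}\beta_{1,2}/R$ and $t_3'=\beta_3/R$, we find

$$
T=\Big(\frac\mu R\Big)^{2\Delta}\frac{2\,\Omega_1^a\Omega_2^{\bar a}}{|\Gamma(a)|^2}\int_{\mathbb R_+^3}d^3\beta\;\beta_1^{a-1}\beta_2^{\bar a-1}\beta_3^{\nu-1}\,e^{-(\beta_1+\beta_3)(\beta_2+\beta_3)+(1-\xi)\beta_1\beta_2}.
$$

Expand in $1-\xi$ and put $\beta_{1,2}=\beta_3u_{1,2}$. The $\beta_3$ integral is a Gamma function, and the $u_1,u_2$ integrals are Beta functions. The result is

$$
T=\Omega_1^a\,\Omega_2^{\bar a}\,h(\sigma),\qquad h(\sigma)=\sum_{\ell\ge0}c_\ell\,(1-\xi)^\ell, \tag{2.2}
$$

with positive coefficients

$$
c_\ell=\Big(\frac\mu R\Big)^{2\Delta}\,\frac{|\Gamma(\nu/2+i\mu)|^2}{|\Gamma(a)|^2}\,\frac{|\Gamma(a+\ell)|^2}{\Gamma(d/2+\ell)\,\ell!}. \tag{2.3}
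$$

All interchanges are justified by repeating the calculation with $a$ replaced by $\alpha$. The integrands are then positive, and the terms of the series behave as $\ell^{\Delta-1}(1-\xi)^\ell$.

Thus $h$ is proportional to ${}_2F_1(a,\bar a;d/2;1-\xi)$. For $\nu=1$ this is the propagator of a scalar of squared mass $(4\mu^2+(d-1)^2)/R^2$ on the sphere [9].

### 2.2 Soft limit of the contact diagram

**Lemma 1.** *For $\mu\ge1$,*

$$
0<h(\sigma)\le C\,\sigma^{-\Delta}\,e^{-\mu\sqrt\sigma/2R}, \tag{2.4}
$$

*where $C$ depends only on $d$ and $\Delta$. If $R,\mu\to\infty$ with $2\mu/R\to m\ge0$, then $h(y^2)\to g_{\Delta,m}(y)$ locally uniformly for $y\ne0$.*

*Proof.* The product formula for the Gamma function gives

$$
|\Gamma(a+\ell)|^2=\Gamma(\alpha+\ell)^2\,\Pi_\ell,\qquad \Pi_\ell=\prod_{j\ge0}\Big(1+\frac{\mu^2}{(\alpha+\ell+j)^2}\Big)^{-1}.
$$

By Stirling's formula, as $\mu\to\infty$ and $\ell\to\infty$ respectively,

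$$
\mu^{2\Delta}\frac{|\Gamma(\nu/2+i\mu)|^2}{|\Gamma(a)|^2}\to1,\qquad \frac{\Gamma(\alpha+\ell)^2}{\Gamma(d/2+\ell)\,\ell!}\sim\ell^{\Delta-1}. \tag{2.5}
$$

Hence $c_\ell\le CR^{-2\Delta}(\ell+1)^{\Delta-1}\Pi_\ell$. With $M_\ell=\max(\mu,\alpha+\ell)$,

$$
-\log\Pi_\ell\ge\int_{M_\ell}^\infty\log\Big(1+\frac{\mu^2}{u^2}\Big)du\ge\frac{\mu^2}{2M_\ell}.
$$

For either value of the maximum, $\xi\le1$ implies

$$
\frac{\ell\xi}2+\frac{\mu^2}{2M_\ell}\ge\frac{\mu\sqrt\xi}2-\frac\alpha2 .
$$

Using $(1-\xi)^\ell\le e^{-\ell\xi}$, we obtain

$$
h\le CR^{-2\Delta}e^{-\mu\sqrt\xi/2}\sum_{\ell\ge0}(\ell+1)^{\Delta-1}e^{-\ell\xi/2}.
$$

The last sum is at most $C\xi^{-\Delta}$, which proves (2.4).

For the limit, write the series (2.2) as an integral over $t>0$, with $\ell=\lfloor tR^2\rfloor$. At fixed $t$,

$$
\Pi_\ell\to e^{-m^2/4t},\qquad (1-\xi)^\ell\to e^{-t\sigma}.
$$

By (2.5), the integrand $R^2c_\ell(1-\xi)^\ell$ tends to that of (1.1). It is bounded by $C\,(t^{\Delta-1}+(1+t)^{\Delta-1})\,e^{-t\sigma}$, so dominated convergence applies. The same argument allows $\sigma$ to vary and converge to a positive value, which gives local uniformity. ∎

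When $\mu=O(R)$, the factors $\Omega_i^{a}$ tend to one at fixed $y_i$. So $T$ itself tends to the massive propagator. For example, in $d=4$,

$$
\frac{m\,K_1(m|x_1-x_2|)}{|x_1-x_2|}=\lim_{R\to\infty}\frac{\mu^2}{\pi^2}\int\frac{d^4z\;\Omega(z)}{|z-x_1|^{3+2i\mu}\,|z-x_2|^{3-2i\mu}},\qquad \mu=\frac{mR}2 .
$$

## 3 General Feynman diagrams

### 3.1 Replacement rule

To treat massive and massless lines together, fix a unit of length and put

$$
m_e(R)=\max(m_e,R^{-1/2}),\qquad \mu_e=\tfrac12R\,m_e(R).
$$

Orient each line of $\mathcal G$ and replace it by the contact diagram (2.1). Then join each original internal vertex to $B$, with the weight that brings its total weight to $d$. Call the resulting diagram $\mathcal C$.

Let $\mathcal S$ be the product of the prefactors in (2.1) and of the powers of $R$ that convert lines to $B$ into powers of $\Omega$. Performing the new integrals by (2.2) gives the exact identity

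$$
\mathcal S\,\mathcal C=\prod_i\Omega(x_i)^{\lambda_i}\int\prod_v\Omega(y_v)^d\,d^dy_v\prod_e h_e(\sigma_e), \tag{3.1}
$$

where $\lambda_i$ is the total weight at $x_i$.

The integral on the right is a Feynman diagram on the sphere. An inversion in $\mathbb R^{d+1}$ maps $\mathbb R^d$ to a sphere with $B$ at its centre, so this is an analogue, in one more dimension, of the circumcentric configuration of [1]. Other integral representations of sphere and de Sitter propagators appear in [10–13]. What matters here is that (2.1) uses only power-law lines and a vertex of the same $d$-dimensional space.

The diagram $\mathcal C$ converges absolutely. Indeed, the calculation of §2.1 with $a$ replaced by $\alpha$ bounds its absolute value integral by a multiple of

$$
Z_R=\int\prod_v\Omega(y_v)^d\,d^dy_v\prod_e\sigma_e^{-\Delta_e}.
$$

Appendix A.2 shows that $Z_R\le CR^K$ for $R\ge1$.

### 3.2 Proof of Theorem 2

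The prefactor in (3.1) tends to one, since $\lambda_i=O(R)$. Split the integral into two regions.

Suppose first that all $|y_v|\le R$. For large $R$ we then have $y_e^2/4\le\sigma_e\le y_e^2$. By (2.4), the integrand is bounded by

$$
C\prod_e|y_e|^{-2\Delta_e}e^{-m_e|y_e|/8},
$$

which is integrable by Appendix A.1. Lemma 1 and dominated convergence show that this region contributes $\mathcal G(x)$ in the limit.

Suppose next that some $|y_v|>R$. For large $R$, its chordal distance from every external point is at least $R/2$. It is joined to an external point by a path of at most $V$ lines, so one of these lines has $\sqrt{\sigma_e}\ge R/2V$. By (2.4), this region contributes at most

$$
C\,e^{-\sqrt R/8V}Z_R\longrightarrow0 .
$$

The convergence is locally uniform in $x$ by Appendix A.1. ∎

## 4 Conformal diagrams with all points in spacetime

The point $B$ is needed in (2.1) only to supply $\Omega(z)^\nu$. We now generate this factor from lines to points of $\mathbb R^d$.

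### 4.1 An auxiliary vertex

The function

$$
P(w)=\frac{w^2}{2R^2}+\log|w|
$$

satisfies $|\nabla P(w)|^{-1}=|w|\,\Omega(w)$. An oscillatory integral with phase $P$ can therefore produce powers of $\Omega$. For $0<\eta<1$ and $z\ne0$, define

$$
W_N(z)=\frac{N^\eta}{A_\eta}\,|z|^{(d-\eta)/2}\int\frac{d^dw\;e^{iN[P(w)-P(z)]}}{|w|^{(d+\eta)/2}\,|w-z|^{d-\eta}}, \tag{4.1}
$$

where

$$
A_\eta=2\Gamma(\eta)\cos\frac{\pi\eta}2\;A,\qquad A=\int\frac{d^{d-1}u}{(1+u^2)^{(d-\eta)/2}} .
$$

**Lemma 2.** *The integral (4.1) converges absolutely. If the phase is omitted, the right side is independent of $z$. Moreover $|W_N(z)|\le C$ for all $N\ge1$ and $z\neq0$, and $W_N(z)\to\Omega(z)^\eta$ as $N\to\infty$.*

*Proof.* Put $w=|z|e^\tau\theta$ with $\theta\in S^{d-1}$, and let $b=z^2/R^2$. All other powers of $|z|$ and $e^\tau$ cancel, leaving

$$
W_N(z)=\frac{N^\eta}{A_\eta}\int_{-\infty}^\infty d\tau\,\kappa(\tau)\,e^{iN\phi(\tau)},
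$$

with

$$
\kappa(\tau)=\int\frac{d\theta}{(2\cosh\tau-2\theta\cdot\hat z)^{(d-\eta)/2}},\qquad \phi(\tau)=\tau+\tfrac b2\,(e^{2\tau}-1).
$$

The function $\kappa$ is even, is independent of $z$, decreases with $|\tau|$, and decays exponentially. Rescaling the polar angle by $|\tau|$ shows that $\kappa(\tau)\sim A|\tau|^{\eta-1}$ as $\tau\to0$. In particular $\kappa$ is integrable and $\kappa(\tau)\le C|\tau|^{\eta-1}$. This proves the first two statements.

The derivative $\phi'=1+be^{2\tau}$ is monotone and at least one. Van der Corput's lemma [14] therefore bounds the integral of $e^{iN\phi}$ over any interval by $C/N$, uniformly in $b$. By the second mean value theorem, for any $M>0$,

$$
N^\eta\left|\int_{|\tau|>M/N}\kappa\,e^{iN\phi}\,d\tau\right|\le CN^{\eta-1}\kappa(M/N)\le CM^{\eta-1}. \tag{4.2}
$$

Taking $M=1$, and bounding the remaining interval by absolute values, gives $|W_N|\le C$.

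At fixed $M$, the substitution $\tau=t/N$ gives

$$
N^\eta\int_{|\tau|<M/N}\kappa\,e^{iN\phi}\,d\tau\;\longrightarrow\;A\int_{-M}^M|t|^{\eta-1}e^{i(1+b)t}\,dt .
$$

As $M\to\infty$, the right side tends to $A_\eta(1+b)^{-\eta}$ and the error (4.2) tends to zero. Since $(1+b)^{-1}=\Omega(z)$, the lemma follows. ∎

### 4.2 The quadratic phase

The logarithm in $P$ is already a line of imaginary weight to the origin. To obtain the quadratic term, let $f_0,\dots,f_d$ be the unit vectors of a regular simplex. They satisfy

$$
\sum_jf_j=0,\qquad \sum_j(w\cdot f_j)^2=\frac{d+1}d\,w^2 .
$$

Expanding at large $L$ and fixed $w$ gives

$$
\sum_{j=0}^d\log\frac{|w-Lf_j|^2}{L^2}=\frac{(d+1)(d-2)}d\,\frac{w^2}{L^2}+O(L^{-3}).
$$

For $d\ge3$ we may therefore set

$$
\Lambda=\frac{d\,N L^2}{2(d+1)(d-2)R^2}.
$$

This is the only place where $d\ge3$ is used. We then have

$$
e^{iN[P(w)-P(z)]}=\lim_{L\to\infty}\left(\frac{|w|}{|z|}\right)^{iN}\prod_{j=0}^d\left(\frac{|w-Lf_j|}{|z-Lf_j|}\right)^{2i\Lambda}. \tag{4.3}
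$$

Every factor on the right is a ratio of massless lines and has modulus one.

### 4.3 The conformal diagram

Fix a unit vector $f$. The $d+3$ extra points are

$$
p=rf,\qquad p_j=p+Lf_j\quad(j=0,\dots,d),\qquad q .
$$

We use the constructions above with their origin moved to $p$. For each line $e$, define

$$
s_e=\lfloor\nu_e\rfloor+1,\qquad \eta_e=\nu_e/s_e,\qquad m_e(r)=\max(m_e,r^{-1/2}),\qquad \mu_e=\tfrac12R\,m_e(r).
$$

Note that $0<\eta_e<1$.

Delete the line $e$, whose endpoints we call $u$ and $u'$. In its place introduce a vertex $z$ and $s_e$ vertices $w$, with the following lines.

| Line | Weight |
|---|---|
| $z$ to $u$ | $\alpha_e+i\mu_e$ |
| $z$ to $u'$ | $\alpha_e-i\mu_e$ |
| $z$ to each $w$ | $(d-\eta_e)/2$ |
| each $w$ to $p$ | $(d+\eta_e)/4-iN/2$ |
| $z$ to $p$ | $-s_e\,[(d-\eta_e)/4-iN/2]$ |
| each $w$ to each $p_j$ | $-i\Lambda$ |
| $z$ to each $p_j$ | $is_e\Lambda$ |

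Join each original internal vertex $y_v$ to $p$ with weight

$$
\gamma_v=\tfrac12\Big(d-\sum_{e\ni v}\Delta_e\Big).
$$

Finally, join every internal vertex, old or new, to $q$ with the weight that brings its total to $d$. Let $\lambda_q$ be the total weight at $q$. This defines $\mathcal C$. The soft factor is

$$
\mathcal S=|q|^{2\lambda_q}\,r^{2\sum_v\gamma_v}\prod_e\frac{\mu_e^{2\Delta_e}\,\Gamma(\nu_e)\,N^{\nu_e}}{\pi^{d/2}\,A_{\eta_e}^{\,s_e}}. \tag{4.4}
$$

We must check that $\mathcal C$ converges absolutely. Let $\mathcal C^\infty$ be the diagram with the lines to $q$ omitted, and take the modulus of its integrand. By Lemma 2, each $w$ integral, together with its share of the line from $z$ to $p$, gives a constant. Each $z$ integral then gives

$$
\int\frac{d^dz}{|z-u|^{2\alpha_e}|z-u'|^{2\alpha_e}}=\frac{C}{|u-u'|^{2\Delta_e}},
$$

which converges because $d/4<\alpha_e<d/2$. What remains is a multiple of

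$$
M(p)=\int\prod_v\frac{d^dy_v}{|y_v-p|^{2\gamma_v}}\prod_e|y_e|^{-2\Delta_e}. \tag{4.5}
$$

Appendix A.3 shows that $M(p)$ is finite and that $M(rf)\le Cr^K$ for large $r$.

For finite $q$, let $\chi_q$ be the special conformal transformation that sends $q$ to infinity. It rescales $|u-u'|^2$ by $1/\rho(u)\rho(u')$, where $\rho(u)=|u-q|^2/q^2$. Changing variables and using the conformal constraints, we find

$$
|q|^{2\lambda_q}\,\mathcal C(X,q)=\prod_{u\in X}\rho(u)^{-\lambda_u}\;\mathcal C^\infty(\chi_qX). \tag{4.6}
$$

Here $X$ is the set of all external points other than $q$, and $\lambda_u$ is the total weight at $u$. The same change of variables shows that $\mathcal C$ converges absolutely.

### 4.4 Proof of Theorem 1

We show that

$$
\mathcal G(x)=\lim_{r\to\infty}\,\lim_{R\to\infty}\,\lim_{N\to\infty}\,\lim_{L\to\infty}\,\lim_{q\to\infty}\ \mathcal S\,\mathcal C, \tag{4.7}
$$

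taking the limits from the inside out.

**The limit $q\to\infty$.** The map $\chi_q$ tends to the identity and $\rho\to1$. By Appendix A.1, $\mathcal C^\infty$ is continuous in its external points. So (4.6) tends to $\mathcal C^\infty(X)$.

**The limit $L\to\infty$.** The modulus of the integrand is independent of $L$. By (4.3) and dominated convergence, the $w$ vertices attached to each $z$ become $W_N(z-p)^{s_e}$.

**The limit $N\to\infty$.** By Lemma 2, these factors are uniformly bounded and tend to $\Omega(z-p)^{\nu_e}$. The majorant that led to (4.5) again permits dominated convergence. Each line of $\mathcal G$ has now become $T(u-p,u'-p)$.

**The limit $R\to\infty$.** Equations (2.2) and (2.4) give

$$
|T|\le C\,(\Omega_1\Omega_2)^{\alpha_e-\Delta_e}|y_e|^{-2\Delta_e}\le C\,|y_e|^{-2\Delta_e},
$$

because $\alpha_e-\Delta_e=\nu_e/2>0$. Lemma 1 and the finiteness of (4.5) therefore give the limit

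$$
\int\prod_vd^dy_v\left(\frac{|y_v-p|}{r}\right)^{-2\gamma_v}\prod_eg_{\Delta_e,m_e(r)}(y_e). \tag{4.8}
$$

**The limit $r\to\infty$.** Where all $|y_v|\le r/2$, the factors $(|y_v-p|/r)^{-2\gamma_v}$ are bounded and tend to one. Also $g_{\Delta_e,m_e(r)}\le g_{\Delta_e,m_e}$, with equality in the limit. This region contributes $\mathcal G(x)$ by dominated convergence.

Where some $|y_v|>r/2$, a path from $y_v$ to an external point contains a line of length at least $r/4V$, for large $r$. By the upper bound in (A.1), this region contributes at most

$$
C\,e^{-\sqrt r/8V}\,r^{2\sum_v\gamma_v}M(rf)\longrightarrow0 .
$$

This proves (4.7).

Each of the five limits is locally uniform in $x$, by Appendix A.1. Take an increasing sequence of compact sets exhausting the configurations of distinct $x_i$. On the $j$th set, choose $r,R,N,L,q$ in that order so that each of the five errors is below $1/j$ and every extra point has norm greater than $j$. This gives a single sequence as in (1.3). ∎

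## 5 Limits of the correspondence

We now prove Theorem 3. Write $g=g_{\Delta,m}$ with $m>0$, and suppose that $\mathcal S_j\mathcal C_j\to g(x_1-x_2)$ as in (1.3).

### 5.1 Real weights

Merge parallel lines. Absolute convergence forces every weight to be less than $d/2$. The conformal constraints then bound all weights from below, by a number that depends only on the graph. The integrand is positive.

Fix a unit vector $f$ and a diffeomorphism $\psi$, equal to the identity outside a compact set, with $\psi(0)=0$ and $\psi(f)=2f$. The maps $y\mapsto t\,\psi(y/t)$ distort distances by a factor that is bounded independently of $t>0$. At fixed $t$, they leave the extra points in place once $j$ is large. Changing variables at every internal vertex gives

$$
\mathcal C_j(2tf,0)\ge K^{-1}\,\mathcal C_j(tf,0),
$$

with $K$ independent of $t$ and $j$.

It follows that $g(2tf)\ge K^{-1}g(tf)$ for all $t$. Iterating gives a power-law lower bound on $g$, which contradicts its exponential decay. This proves (a).

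### 5.2 One extra point

With one extra point, $\mathcal C_j$ is a conformal three-point function. It is therefore a constant times powers of $|x_1-x_2|$, $|x_1-q|$ and $|x_2-q|$. The ratio

$$
\frac{\mathcal C_j(x_1,x_2)\,\mathcal C_j(x_1',x_2')}{\mathcal C_j(x_1,x_2')\,\mathcal C_j(x_1',x_2)}
$$

is then unchanged when the four points are rescaled together. The same must hold for $g$.

Take $(x_1,x_2,x_1',x_2')=(0,tf,3tf,4tf)$. The ratio for $g$ is

$$
\frac{g(tf)^2}{g(4tf)\,g(2tf)},
$$

which grows like $e^{4mt}$. This proves (b).

### 5.3 Two dimensions

Massless integrals in two dimensions are bilinear in holomorphic and antiholomorphic periods, for generic weights [15]. We need a version of this fact that survives limits in which the weights diverge. We obtain it using Bernstein's dimension count [16] and an elimination argument in the manner of Zeilberger [17].

Use complex coordinates, set $x_2=0$, and let $x_1=\zeta$ range over a small disc $U$ around $1$. Say that a function $F$ on $U$ has *property $H_J$* if

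$$
\sum_{i+l\le J}c_{il}\,\zeta^i\,\partial_\zeta^{\,l}F=0 \tag{5.1}
$$

as a distribution, for some constants $c_{il}$ that are not all zero. Property $H_J$ is preserved by limits in $L^1(U)$. To see this, normalize the coefficient vectors to unit length and pass to a convergent subsequence.

**Lemma 3.** *For a fixed conformal graph in $d=2$, there is a $J$ such that $\mathcal C$ has property $H_J$ for all admissible weights and all extra points away from $\overline U$.*

*Proof.* Let the graph have $V'$ internal vertices $w_v\in\mathbb C$ and $E'$ lines. Its integrand is $I=\prod_e|\ell_e|^{-2\lambda_e}$, where each $\ell_e$ is an affine function of $\zeta$ and the $w_v$. For the moment, treat the $\lambda_e$ as independent variables.

Consider the operators $\zeta^i\partial_\zeta^{\,l}\partial_w^\beta$ with $i+l+|\beta|\le J$. Their number grows like $J^{V'+2}$. Each sends $I$ to $I\prod_e\ell_e^{-J}$ times a polynomial in $(\zeta,w)$ of degree at most $J(E'+1)$, whose coefficients are polynomial in $\lambda$. The space of such polynomials has dimension $O(J^{V'+1})$. Hence, for some $J$ depending only on $V'$ and $E'$, there is a nonzero linear combination $D(\lambda)$ of these operators, polynomial in $\lambda$, with

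$$
D(\lambda)\,I=0 \tag{5.2}
$$

away from the zeros of the $\ell_e$.

When all $\operatorname{Re}\lambda_e$ are sufficiently negative, $I$ is $J$ times continuously differentiable, and (5.2) holds as a distribution. Let $\lambda^0$ be the actual weights. On the convex set where $\operatorname{Re}\lambda_e<\operatorname{Re}\lambda^0_e$ for all $e$, the function $I$ is locally integrable and depends holomorphically on $\lambda$. So (5.2) holds as a distribution throughout this set. Let $\lambda\to\lambda^0$ through points at which $D(\lambda)\neq0$, normalize $D(\lambda)$, and pass to a subsequence. We obtain a nonzero operator $D$ of the same form that annihilates the actual integrand.

This integrand lies in $L^1(U\times\mathbb C^{V'})$, by Appendix A.1. Its Fourier transform $\tilde I(\zeta,k)$ in the variables $w$ is therefore continuous in $k$, with values in $L^1(U)$. The coefficients of $D$ do not involve $w$, so the transform turns $DI=0$ into an equation of the form (5.1), with coefficients polynomial in $k$. This equation is nontrivial for a dense set of $k$. Letting $k\to0$ within that set shows that $\mathcal C=\tilde I(\cdot,0)$ has property $H_J$. ∎

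By Lemma 3, the limit $g$ has property $H_J$. Write $g=\varphi(\zeta\bar\zeta)$. Since $\varphi$ is analytic, equation (5.1) holds for $\zeta\mapsto\varphi(\zeta t)$ for every $t$ near $1$. These functions must then span a space of dimension at most $J$.

However, for distinct positive $t$ they are linearly independent, because they decay at the different rates $e^{-m\sqrt{t\zeta}}$ along the positive axis. This contradiction proves (c). ∎

## 6 Discussion

We have shown that, in $d\geq3$, a massive diagram is a soft limit of one conformal diagram, just as a massless diagram is. Each mass arises as the ratio of a large imaginary weight to a large length. Theorem 3 shows that complex weights are unavoidable when all points lie in spacetime. It also shows that in two dimensions the point $B$ cannot be traded for any number of ordinary points. For diagrams with no masses at all, the completion of [2, 3] remains the more economical representation.

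The theorems concern convergent diagrams, and these include regulated ones. In a massive scalar theory with polynomial interactions in $d\ge3$, replace each propagator by

$$
\frac{M^{2s}}{(k^2+m^2)(k^2+M^2)^s},\qquad 2(s+1)>d .
$$

This is a chain of lines of the form (1.1), and it is bounded and exponentially decaying in position space. Every diagram connected to the external points then converges, and Theorems 1 and 2 apply at any cutoff $M$. We have not shown that the soft limit commutes with removal of the cutoff.

Several questions remain. The least number of extra points that works for all diagrams lies between $2$ and $d+3$, and we do not know its value. Fields with spin should require spinning versions of the contact diagram (2.1). It would also be useful to follow the differential equations of conformal integrals [7] through the limit (4.7), and to see which equations for massive diagrams they produce.

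## Appendix A: Convergence estimates

### A.1 Moving the external points

The propagator satisfies

$$
C^{-1}|y|^{-2\Delta}e^{-2m|y|}\le g_{\Delta,m}(y)\le C\,|y|^{-2\Delta}e^{-m|y|/2}, \tag{A.1}
$$

with $C$ independent of $m$. To see this, put $s=m|y|$ and write

$$
g_{\Delta,m}(y)=|y|^{-2\Delta}\int_0^\infty u^{\Delta-1}e^{-u-s^2/4u}\,du .
$$

The upper bound follows from $u/2+s^2/4u\ge s/2$. The lower bound follows by restricting to $s/2+1\le u\le s/2+2$.

Suppose that a homeomorphism $\psi$ of $\mathbb R^d$ changes distances by at most a factor $K$ in either direction. Applying it at every internal vertex relates a diagram to the same diagram with its external points moved by $\psi$. Each measure changes by at most $K^d$, and the modulus of a line of weight $\lambda$ changes by at most $K^{2|\operatorname{Re}\lambda|}$.

For $d\ge2$, any two configurations of distinct points are related by a diffeomorphism that is the identity outside a compact set. Such a map displaces points by a bounded amount, so factors $e^{-c|y_e|}$ also change by a bounded factor. This has three consequences.

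1. Convergence does not depend on the positions of the external points. By (A.1), the integral
$$
\int\prod_vd^dy_v\prod_e|y_e|^{-2\Delta_e}e^{-c\,m_e|y_e|}
$$
is finite for $c=2$. By rescaling, it is finite for all $c>0$. In particular, $\prod_e|y_e|^{-2\Delta_e}$ is locally integrable for every configuration.

2. These integrals, and all absolutely convergent diagrams with power-law lines, are continuous in the external points. For nearby configurations, $\psi$ can be chosen close to the identity together with its first derivatives, and dominated convergence applies.

3. The dominated convergence arguments of §3 and §4 are locally uniform in $x$. Let $x$ vary along a convergent sequence while the limit is taken. The integrands and their majorants converge almost everywhere, and the integrals of the majorants converge by the previous point. The generalized dominated convergence theorem then gives the same limit.

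### A.2 The sphere integral

The integral $Z_1$ is taken over the compact space $(S^d)^V$. Near any point of this space, project stereographically from a point of the sphere occupied by no vertex. The integrand is then comparable to $\prod_e|y_e|^{-2\Delta_e}$ for some configuration of external points, and this is locally integrable. Hence $Z_1$ is finite. It is locally bounded in $x$ by the change of variables in A.1.

For $R\ge1$,

$$
(1+y^2)^{-1}\le\Omega(y)\le R^2(1+y^2)^{-1}.
$$

Therefore $Z_R\le CR^K$, locally uniformly in $x$.

### A.3 The integral $M(p)$

Write each vertex as $u=p+e^{\tau_u}\theta_u$, with $\theta_u\in S^{d-1}$. The choice of $\gamma_v$ cancels all powers of $e^{\tau_v}$ at the internal vertices. Up to a factor depending on the external points, (4.5) becomes

$$
\int\prod_vd\tau_v\,d\theta_v\prod_{e=uu'}\big(2\cosh(\tau_u-\tau_{u'})-2\,\theta_u\cdot\theta_{u'}\big)^{-\Delta_e}.
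$$

Divide the domain into cells labelled by the integers $j_u=\lfloor\tau_u\rfloor$. Call a line *short* if $|j_u-j_{u'}|\le1$. Every other line is bounded by $Ce^{-\Delta_e|j_u-j_{u'}|}$.

The short lines divide the vertices into connected clusters. A cluster with no external point can be translated in $\tau$ without changing its factors. After such translations, all vertices lie in a compact set that does not depend on the cell. On this set every line is bounded below, since $\Delta_e>0$. So the product of the short lines is at most a constant times the product of all lines, which is locally integrable by A.1.

Each cell therefore contributes at most

$$
C\prod_{e=uu'}e^{-\Delta_e|j_u-j_{u'}|}.
$$

The sum over cells converges, as one sees by keeping only the lines of a spanning forest rooted at the external points. Thus $M(p)<\infty$.

Finally, choose $r_0>\max_i|x_i|$ and let $r\ge2r_0$. Let $\psi$ be the radial map that is the identity for $|y|\le r_0$ and that, outside this ball, increases the radius linearly with slope $(r-r_0)/r_0$. It fixes the $x_i$, sends $2r_0f$ to $rf$, and distorts distances by at most a factor $r/r_0$. The change of variables in A.1 gives

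$$
M(rf)\le Cr^K\,M(2r_0f),
$$

locally uniformly in $x$.
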